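\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{Prize-Collecting Routing with Arbitrarily Many Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li reduced prize-collecting routing problems with a bounded number of terminals to the prize-collecting TSP, and asked whether the bound can be dropped. We do not settle that question. We prove guarantees that hold for any number of terminals. The prize-collecting multi-path TSP has a deterministic $1.884$-approximation, improving on $2.41$, and the prize-collecting ordered TSP has a $1.791$-approximation, improving on $2.097$. Both problems also have a $2$-approximation that loses nothing on the penalties. For the prize-collecting $\Phi$-TSP we obtain the ratio $3$ for every interface, and $15/8$ when the interface prescribes parities but no connectivity among the terminals.
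\end{abstract}

\section{Introduction}

\subsection{Prize-collecting routing problems with many terminals}

Let $G=(V,E)$ be a complete graph with metric lengths $\ell\ge0$ and vertex penalties $\pi\ge0$. In every problem below, the cost of a solution is its length plus the penalties of the vertices it misses. The prize-collecting TSP (PCTSP) asks for one closed walk through a given root.

The \emph{prize-collecting multi-path TSP} has terminal pairs $(s_1,t_1),\dots,(s_\kappa,t_\kappa)$, where $s_i=t_i$ is allowed, and asks for an $s_i$-$t_i$ walk for each $i$. The \emph{prize-collecting ordered TSP} is the case $t_i=s_{i+1}$, with indices modulo $\kappa$.

The \emph{prize-collecting $\Phi$-TSP} (PC-$\Phi$-TSP) of Li~\cite{Li} has an interface $\Phi=(I,Q,\cP)$. Here $I\subseteq V$ is the set of terminals, $Q\subseteq I$ has even size, and $\cP$ is a partition of $I$. A solution is an edge multiset whose odd-degree vertices are exactly $Q$, in which every component with an edge meets $I$, and in which each set of $\cP$ lies within one component. Terminals always count as visited. If $Q=\emptyset$ and $\cP$ consists of singletons, this is the prize-collecting multiple-depot TSP.

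Li~\cite{Li} showed that a $\rho$-approximation for PCTSP yields a $(\rho+\varepsilon)$-approximation for all these problems when the number of terminals is fixed. Throughout this paper that number is part of the input.

\subsection{Related work}

For PCTSP, Goemans and Williamson~\cite{GW} gave a primal-dual $2$-approximation and Blauth, Klein, and N\"agele~\cite{BKN} reached $1.599$. Alimi~\cite{Alimi} recently obtained a ratio below $3/2$. By~\cite{Li}, such a ratio holds for every fixed number of terminals.

With arbitrarily many terminals and no penalties, B\"ohm, Friggstad, M\"omke, and Spoerhase~\cite{BFMS} obtained the ratio $1+2e^{-1/2}$ for the multi-path TSP. Armbruster, Mnich, and N\"agele~\cite{AMN} obtained $3/2+1/e$ for the ordered TSP. Zhao, Liu, and Xiao~\cite{ZLX} obtained $1+1/\sqrt2$ for the multiple-depot TSP by letting the component of the depots grow more slowly than the others. Alimi and Ruderer~\cite{AR} improved the guarantees for the multi-path and ordered problems, and use this two-speed growth for the former. All these results require every vertex to be visited.

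With penalties, the best ratios we know of are $2.41$ for the multi-path problem and $2.097$ for the ordered problem, both due to Alimi, M\"omke, and Ruderer~\cite{AMR}. For arbitrary interfaces, Traub, Vygen, and Zenklusen~\cite{TVZ} gave a $4$-approximation without penalties, and Li~\cite{Li} gave a $(2\rho+5)$-approximation with them. For prize-collecting connected $T$-joins, Cheriyan, Friggstad, and Gao~\cite{CFG} gave a ratio that tends to $3$ as $|T|$ grows.

\subsection{Our results}

An \emph{$(\alpha,\beta)$-approximation} is a deterministic polynomial-time algorithm whose output costs at most $\alpha L+\beta\Pi$ whenever some feasible solution has length $L$ and penalty $\Pi$. Its approximation ratio is at most $\max\{\alpha,\beta\}$.

\begin{theorem}\label{thm:paths}
For any number of terminal pairs, the prize-collecting multi-path TSP has a $(1.884,\,1.22)$-approximation and a $(2,1)$-approximation. The prize-collecting ordered TSP has a $(1.791,\,1.27)$-approximation.
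\end{theorem}

To our knowledge, these are the first ratios below $2$ for either problem.

\begin{theorem}\label{thm:phi}
For any number of terminals, PC-$\Phi$-TSP has
\begin{enumerate}
\item[(a)] a $(3,1)$-approximation for arbitrary interfaces;
\item[(b)] a $(15/8,\,5/4)$-approximation and a $(2,1)$-approximation if $\cP$ consists of singletons;
\item[(c)] a $(7/4,\,3/2)$-approximation if $\cP$ consists of singletons and $Q=\emptyset$.
\end{enumerate}
\end{theorem}

These theorems fall short of answering the question in~\cite{Li}. They are direct algorithms rather than reductions, and their ratios exceed that of PCTSP. We also claim no improvement over~\cite{AR,ZLX} for the problems without penalties.

\subsection{Overview of the approach}

\textbf{Backbone and completion.} We first run a primal-dual growth that has the two speeds of~\cite{ZLX} and budgets proportional to the penalties. Next we choose a \emph{backbone} that meets the terminal requirements: one path per pair, or a $Q$-join. We then attach further vertices to the backbone by a forest and correct the parity of that forest. Choosing the roots of the forest after the growth is an idea of Archer, Bateni, Hajiaghayi, and Karloff~\cite{ABHK}, also used in~\cite{Alimi}.

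\textbf{Sampling only the paths.} As in~\cite{AMN,AMR,BFMS}, we decompose a linear programming solution into trees. We keep only the $s_i$-$t_i$ path of each sampled tree. These paths may reach few of the sets created by the growth. Lemma~\ref{lem:paths} shows that they are then correspondingly short. The reason is that a path cannot re-enter a set more often than a tree containing it does.

\textbf{Correcting parity.} We bound the parity correction by a mixture of a second copy of the forest and half of an optimum solution. The latter must be supplemented by edges joining different parts of the optimum. We select them in the order of the growth, following~\cite{Alimi}, where there is a single tour. Lemma~\ref{lem:parity} extends this argument to many tours and to roots that the optimum does not visit.

\section{Preliminaries}

For an edge multiset $F$, we write $\ell(F)$ for its length, $V(F)$ for the set of its endpoints, and $\odd(F)$ for its odd-degree vertices. We write $d_F(S)$ for the number of its edges with exactly one end in $S$. A \emph{$T$-join} is an edge multiset $J$ with $\odd(J)=T$. Two standard facts are used throughout. A shortest perfect matching on $T$ is no longer than any $T$-join. If $\odd(H)=\emptyset$ and each component of $(V,H)$ contains an even number of vertices of $T$, then some $T$-join has length at most $\ell(H)/2$.

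We use two further known results. The first is due to Bang-Jensen, Frank, and Jackson~\cite{BJFJ}, and its polynomial-time version to Post and Swamy~\cite{PS}.

\begin{lemma}\label{lem:packing}
Let $z\ge0$ be rational arc capacities of a digraph with root $s$, such that $z(\delta^-(v))\ge z(\delta^+(v))$ for all $v\ne s$. One can compute in polynomial time a distribution over arborescences rooted at $s$ with the following properties. Each arc $a$ is used with probability at most $z_a$. Each vertex $v\neq s$ is contained with probability at least $\min\{1,c_v\}$, where $c_v$ is the capacity of a minimum $s$-$v$ cut.
\end{lemma}

The second is Alimi's theorem on discounted joins~\cite[Theorem~6.1 and Section~2.5]{Alimi}. It is needed only for Theorem~\ref{thm:phi}(b).

\begin{lemma}\label{lem:discount}
Let $Q\subseteq V$ have even size, and let $\cS$ be a laminar family of subsets of $V\setminus Q$ with weights $\lambda_S\ge0$. Suppose that the reduced lengths $\ell(e)-\sum_{S:\,e\in\delta(S)}\lambda_S$ are nonnegative, and that each $S\in\cS$ is connected by edges inside $S$ of reduced length zero. Then one can compute in polynomial time a $Q$-join that is a forest and minimizes $\ell(J)-\sum_{S\in\cS}\lambda_S\min\{d_J(S),2\}$ over all $Q$-joins $J$.
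\end{lemma}

Let $D\ne\emptyset$ be the set of terminals. For the analysis, fix a feasible solution and let $F^*$ be the multiset of its edges. Put
\[
V^*:=D\cup V(F^*),\qquad L:=\ell(F^*),\qquad \Pi:=\pi(V\setminus V^*).
\]
In all our problems, $\odd(F^*)\subseteq D$ and every component of $F^*$ with an edge meets $D$. Hence
\begin{equation}\label{eq:cross}
d_{F^*}(S)\ge2\qquad\text{for all $S\subseteq V\setminus D$ with $S\cap V^*\neq\emptyset$.}
\end{equation}
A \emph{closing set} is a multiset $C$ of edges with both ends in $D$ and $\odd(C)=\odd(F^*)$.

\section{The growth and the forest}\label{sec:growth}

Fix rational parameters $w,\eta\ge0$ with $w+\eta\le1$, and put $b:=1/(2(2-w))$.

The growth maintains a partition of $V$ into \emph{components}. Initially $D$ is the \emph{root component} and every other vertex is a singleton. Let $\lambda_S$ be the time that a set $S$ has spent as an active component. A non-root component $X$ is \emph{active} if $\sum_{S\subseteq X}\lambda_S<b\,\pi(X)$, and \emph{dead} otherwise. Active components have \emph{rate} $1$, dead components have rate $0$, and the root component has rate $\eta$.

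An edge whose ends lie in different components gains load at the sum of their rates. When its load reaches its length, it becomes a \emph{merger edge} and the two components are united. A union with the root component is the new root component. Simultaneous events are processed one at a time, and the growth stops when no component is active. There are $O(|V|)$ events.

Let $\cS$ be the laminar family of all sets that occur as non-root components. Let $K_t$ be the root component at time $t$, where $t$ always denotes a time without an event. The budgets give
\begin{equation}\label{eq:budget}
\sum_{S\subseteq X}\lambda_S\le b\,\pi(X)\qquad\text{for all }X\subseteq V\setminus D,
\end{equation}
by summing over the maximal members of $\cS$ inside $X$. Equality holds if $X$ is a disjoint union of sets that were dead components. Define
\[
Y:=\sum_{S\in\cS}2\lambda_S,\qquad
U(R):=\sum_{S\in\cS:\,S\cap R=\emptyset}2\lambda_S,\qquad
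N:=U(V^*),\qquad
M:=\int d_{F^*}(K_t)\,dt .
\]

\begin{lemma}\label{lem:dual}
We have $Y+\eta M\le L+N$ and $N\le2b\Pi$.
\end{lemma}

\begin{proof}
No load exceeds the length of its edge, so $L\ge\sum_S\lambda_Sd_{F^*}(S)+\eta M$. By~\eqref{eq:cross}, the sum is at least $Y-N$. The second inequality is~\eqref{eq:budget} for $X=V\setminus V^*$.
\end{proof}

Given a set $R\supseteq D$ of \emph{roots}, we prune the merger edges as follows.
\begin{enumerate}
\item Reject every merger edge that united two components both meeting $R$.
\item Discard the trees of the remaining forest that contain no root.
\item While some set $X\in\cS$ that was dead avoids $R$ and has exactly one remaining edge leaving it, delete the remaining vertices of $X$ and their edges.
\end{enumerate}
Let $F$ be the resulting forest and $W\supseteq R$ its vertex set.

After the first step, a component that avoids $R$ is spanned by one tree, and in a component that meets $R$ every tree contains one root. The third step removes no vertex from a path between two vertices outside $X$. So every tree of $F$ contains a root. Moreover, $V\setminus W$ is a union of sets that were dead, and by laminarity it is a disjoint union of such sets. Therefore
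\begin{equation}\label{eq:penalty}
\pi(V\setminus W)=(2-w)\sum_{S\subseteq V\setminus W}2\lambda_S .
\end{equation}

For a set $A$ of merger edges, let $r_t(A)$ be the sum of $\operatorname{rate}(X)\,d_A(X)$ over the components $X$ at time $t$. The load of a merger edge equals its length, so $\ell(A)=\int r_t(A)\,dt$. At time $t$, let
\begin{itemize}
\item $a_t$ be the number of active components that meet $W$ and avoid $R$;
\item $\alpha_t$ be the number of dead components $X$ with $d_F(X)$ odd;
\item $\beta_t:=d_F(K_t)$.
\end{itemize}

\begin{lemma}\label{lem:forest}
For every $t$, we have $r_t(F)\le2a_t-\alpha_t-(1-\eta)\beta_t$.
\end{lemma}

\begin{proof}
The edges of $F$ between different components form a forest on the components that meet $W$. Each of its trees contains a component meeting $R$. No tree contains two of them, since the last merger edge on the path between them would have been rejected. So the forest has $a_t+k$ edges, where $k$ is the number of dead components that meet $W$ and avoid $R$. Subtracting the missing rates from the degree sum gives
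\[
r_t(F)=2(a_t+k)-\sum_{X\text{ dead}}d_F(X)-(1-\eta)\beta_t .
\]
By the third pruning step, each of these $k$ components has degree at least $2$, and so at least $3$ if its degree is odd. Any other dead component of odd degree has degree at least $1$. Thus the sum is at least $2k+\alpha_t$.
\end{proof}

\section{The parity correction}\label{sec:parity}

Let $J$ be a shortest perfect matching on $\odd(F)$. We call $F\uplus J$ the \emph{completion} of $R$. All its degrees are even, and each of its components with an edge meets $R$.

Fix a closing set $C$ and put $H:=F^*\uplus C$. Then $\odd(H)=\emptyset$, and every component of $H$ with an edge meets $D$. Scan \emph{all} merger edges in their order, including those removed by the pruning. Keep an edge if it joins two components of the graph formed by $H$ and the edges kept so far.

The resulting graph connects the ends of every edge of $F$, so each of its components contains an even number of vertices of $\odd(F)$. Hence there is a set $A$ of kept edges such that every component of $(V,H)$ contains an even number of vertices of $\odd(F)\mathbin{\triangle}\odd(A)$. It follows that
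\begin{equation}\label{eq:join}
\ell(J)\le\ell(A)+\tfrac12\ell(H).
\end{equation}

The \emph{groups} at time $t$ are the vertex sets of the connected components of the graph formed by $H$ and the merger edges added before $t$. There are three kinds.
\begin{itemize}
\item A \emph{mixed} group meets both $K_t$ and its complement.
\item An \emph{inner} group lies inside $K_t$.
\item An \emph{outer} group avoids $K_t$. It contains no terminal and hence no edge of $H$, so it is a single active or dead component disjoint from $V^*$.
\end{itemize}
Call the mixed groups and the active outer groups \emph{live}, and let $h_t$ be their number. Write $x^+:=\max\{x,0\}$.

\begin{lemma}\label{lem:parity}
For every $t$, we have $r_t(A)\le2(1+\eta)(h_t-1)^++(1+2\eta)\alpha_t+(1+\eta)\beta_t$.
\end{lemma}

\begin{proof}
By the scanning rule, the edges of $A$ added after time $t$ form a forest $A_t$ on the groups. Only these edges contribute to $r_t(A)$. A group $X$ is a union of components of $(V,H)$, so $d_A(X)\equiv d_F(X)\pmod2$.

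In particular, each leaf of $A_t$ has odd degree in $F$. So at most $\alpha_t$ dead outer groups are leaves. An edge of $F$ that leaves an inner group is a later merger edge, and therefore leaves $K_t$. So at most $\beta_t$ inner groups are leaves.

Let $d$ be the total degree of the live groups in $A_t$. In a forest with at least one edge, the degrees of the $q$ non-isolated nodes sum to at most $2q-2$. Every non-isolated group that is neither live nor a leaf has degree at least $2$. Hence
\begin{equation}\label{eq:live}
d\le2(h_t-1)^++\alpha_t+\beta_t .
\end{equation}

Let $d'$ be the total degree of the inner groups in $A_t$. We claim that $d'\le d+\alpha_t$. No edge of $A_t$ joins two inner groups. Deleting the live and the inner groups from $A_t$ leaves trees that consist of dead components. Such a tree has at most one edge to an inner group, because the merger edges contain no cycle after the components at time $t$ are contracted. If it has such an edge, then it also contains a leaf of $A_t$ or has an edge to a live group. Thus every edge at an inner group can be assigned its own edge end at a live group, or its own dead leaf. This proves the claim.

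An edge end has rate at most $1$ in a live group, rate $\eta$ in an inner group, and rate $0$ in a dead outer group. So $r_t(A)\le d+\eta d'\le(1+\eta)d+\eta\alpha_t$, and~\eqref{eq:live} completes the proof.
\end{proof}

\begin{lemma}\label{lem:completion}
For every $R\supseteq D$ and every closing set $C$,
\[
\ell(F)+\ell(J)+\pi(V\setminus W)\le(2-w)\,U(R)+\frac w2\bigl(L+\ell(C)\bigr)+w(1+\eta)(M+N).
\]
If all terminals lie in one component of $(V,F^*)$, the bound holds with $M$ replaced by $0$.
\end{lemma}

\begin{proof}
Since $F$ is itself an $\odd(F)$-join, we have $\ell(J)\le\ell(F)$. Give this bound the weight $1-w$ and~\eqref{eq:join} the weight $w$. Then
\[
\ell(F)+\ell(J)\le(2-w)\ell(F)+w\ell(A)+\frac w2\ell(H).
\]
By Lemmas~\ref{lem:forest} and~\ref{lem:parity},
\[
(2-w)r_t(F)+w\,r_t(A)\le2(2-w)a_t+2w(1+\eta)(h_t-1)^+
+2(w+w\eta-1)\alpha_t+2(w+\eta-1)\beta_t .
\]
The last two terms are nonpositive because $w+\eta\le1$.

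Let $n_t$ be the number of active outer groups, so that $\int2n_t\,dt=N$. Each mixed group contains an edge of $H$ leaving $K_t$. It contains at least two, because $H$ has even degrees. These edges belong to $F^*$, since $C$ lies inside $D$. Hence $2h_t\le d_{F^*}(K_t)+2n_t$ and $\int2(h_t-1)^+dt\le M+N$. If $F^*$ connects all terminals, there is at most one mixed group, and the integral is at most $N$.

Finally, $\int2a_t\,dt$ is the sum of $2\lambda_S$ over the sets that meet $W$ and avoid $R$. The sets in~\eqref{eq:penalty} avoid $W$, and hence avoid $R$. Together these contribute $(2-w)U(R)$.
\end{proof}

\section{The backbones}\label{sec:backbones}

For a backbone $B$, put $R(B):=D\cup V(B)$. Given a parameter $\gamma\in[0,2-w]$, we call $B$ \emph{good} if
\begin{equation}\label{eq:good}
\gamma\,\ell(B)+(2-w)\,U(R(B))\le\gamma(L+2b\Pi)+(2-w-\gamma)Y .
\end{equation}
The empty backbone is good for $\gamma=0$.

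\begin{lemma}\label{lem:paths}
Consider a multi-path instance, and suppose that $\gamma+(2-w)/e\le2-w$. One can compute in polynomial time $s_i$-$t_i$ paths $P_1,\dots,P_\kappa$ whose multiunion is good.
\end{lemma}

\begin{proof}
Replace each edge by two opposite arcs of the same length. Solve the following linear program in nonnegative variables $z^i_a$ and $y^i_v$, where $y_v:=\sum_iy^i_v$:
\[
\begin{aligned}
\min\quad&\sum_i\ell(z^i)+2b\sum_{v\notin D}\pi(v)(1-y_v)\\
\text{s.t.}\quad&z^i(\delta^+(v))-z^i(\delta^-(v))=[v=s_i]-[v=t_i]&&\forall i,\ v\in V,\\
&z^i(\delta^-(X))\ge y^i_v&&\forall i,\ X\subseteq V\setminus\{s_i\},\ v\in X\setminus D,\\
&y_v\le1&&\forall v\notin D.
\end{aligned}
\]
The constraints can be separated by minimum cuts. Orienting the walks of $F^*$ and assigning each visited vertex to one of them gives a feasible solution. So the optimum value is at most $L+2b\Pi$.

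Independently for each $i$, sample an arborescence $T_i$ from $z^i$ by Lemma~\ref{lem:packing}, with root $s_i$. It contains $t_i$ with probability $1$, and each $v\notin D$ with probability at least $y^i_v$. Let $P_i$ be its $s_i$-$t_i$ path, and let $B$ be the multiunion of these paths. For $S\in\cS$ put
\[
p_S:=\sum_i\Pr[P_i\text{ meets }S],\qquad
q_S:=\sum_i\Pr[T_i\text{ meets }S],\qquad
y_S:=\max_{v\in S}y_v .
\]
Then $q_S\ge\max\{p_S,y_S\}$. By independence, $B$ avoids $S$ with probability at most $e^{-p_S}$.

We next bound the length of $B$. For every outcome,
\begin{equation}\label{eq:reenter}
|P_i\cap\delta^-(S)|-[P_i\text{ meets }S]\le|T_i\cap\delta^-(S)|-[T_i\text{ meets }S].
\end{equation}
If $P_i$ meets $S$, this holds because $P_i\subseteq T_i$. Otherwise the left side is zero, and the right side is nonnegative because $s_i\notin S$.

Let $\bar\ell(e):=\ell(e)-\sum_{S:\,e\in\delta(S)}\lambda_S\ge0$. The sets of $\cS$ contain no terminal, so both $P_i$ and $z^i$ leave each of them as often as they enter it. Hence
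\[
\ell(P_i)=\bar\ell(P_i)+\sum_S2\lambda_S|P_i\cap\delta^-(S)|,\qquad
\ell(z^i)=\bar\ell(z^i)+\sum_S2\lambda_Sz^i(\delta^-(S)).
\]
We have $\EE[\bar\ell(P_i)]\le\bar\ell(z^i)$ and $\EE|T_i\cap\delta^-(S)|\le z^i(\delta^-(S))$. Taking expectations in~\eqref{eq:reenter} and summing gives
\begin{equation}\label{eq:length}
\EE[\ell(B)]\le\sum_i\ell(z^i)-\sum_S2\lambda_S(q_S-p_S).
\end{equation}

For every $S\in\cS$ we claim that
\begin{equation}\label{eq:perset}
\gamma(p_S-q_S)+(2-w)e^{-p_S}\le2-w-\gamma y_S .
\end{equation}
The convex function $\gamma p+(2-w)e^{-p}$ is at most $2-w$ at $p=0$ and at $p=1$. For $p_S\le1$, the claim therefore follows from $q_S\ge y_S$. For $p_S>1$, the left side is at most $(2-w)/e\le2-w-\gamma$, and $y_S\le1$.

Applying~\eqref{eq:budget} to $\{v\notin D:y_v<\theta\}$ and integrating over $\theta\in(0,1]$ gives
\[
\sum_S2\lambda_S(1-y_S)\le2b\sum_{v\notin D}\pi(v)(1-y_v).
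\]
By~\eqref{eq:length} and~\eqref{eq:perset}, the expectation of the left side of~\eqref{eq:good} is thus at most
\[
\gamma\Bigl(\sum_i\ell(z^i)+\sum_S2\lambda_S(1-y_S)\Bigr)+(2-w-\gamma)Y
\le\gamma(L+2b\Pi)+(2-w-\gamma)Y .
\]
Each distribution is given explicitly, and the probability that $B$ avoids $S$ is a product over the pairs. So the method of conditional expectations fixes the paths one at a time in polynomial time.
\end{proof}

\begin{lemma}\label{lem:joins}
Consider a PC-$\Phi$-TSP instance, and let $\gamma\in[0,2-w]$. One can compute in polynomial time a good $Q$-join $B$ in which every component with an edge meets $Q$.
\end{lemma}

\begin{proof}
The merger edges inside a set of $\cS$ connect it and never received load from the root component. So their reduced length is zero, and Lemma~\ref{lem:discount} applies. Let $B$ be the forest it returns. Every component of $B$ with an edge has a leaf, which lies in $Q$.

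The discount of $B$ is at most $Y-U(R(B))$. By~\eqref{eq:cross}, the discount of the $Q$-join $F^*$ is $Y-N$. Hence $\ell(B)+U(R(B))\le L+N\le L+2b\Pi$. Multiply this by $\gamma$ and add $(2-w-\gamma)U(R(B))\le(2-w-\gamma)Y$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

The algorithm runs the growth, computes a good backbone $B$, and adds the completion of $R(B)$.

For the multi-path problem, each component of the completion is Eulerian and meets one of the paths, so it can be spliced into that path. For PC-$\Phi$-TSP with singleton sets in $\cP$, the completion changes no parity, and every resulting component with an edge meets $I$. In both cases the output is feasible and visits all of $W$.

\begin{lemma}\label{lem:total}
Let $B$ be good, and suppose that
\begin{enumerate}
\item[(i)] some closing set $C$ satisfies $\ell(B)+\frac w2\ell(C)\le\gamma\,\ell(B)$;
\item[(ii)] $w(1+\eta)\le(2-w-\gamma)\eta$, or $F^*$ connects all terminals.
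\end{enumerate}
Then the output costs at most $\bigl(2-\frac w2\bigr)L+\frac{2+w\eta}{2-w}\,\Pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:completion}, condition (i), and~\eqref{eq:good}, the cost is at most
\[
\gamma(L+2b\Pi)+(2-w-\gamma)Y+\frac w2L+w(1+\eta)(M+N).
\]
Here $M$ may be omitted if $F^*$ connects all terminals. By (ii) and Lemma~\ref{lem:dual}, the terms containing $Y$ and $M$ sum to at most $(2-w-\gamma)(L+N)$. It remains to use $N\le2b\Pi$ and $2b=1/(2-w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths} and Theorem~\ref{thm:phi}(b),(c)]
We use the following parameters.
\begin{center}
\begin{tabular}{llcccc}
\toprule
Problem&Backbone&$w$&$\eta$&$\gamma$&Guarantee\\
\midrule
multi-path&Lemma~\ref{lem:paths}&$0.233$&$0.6$&$1.1165$&$(1.884,\,1.22)$\\
multi-path&Lemma~\ref{lem:paths}&$0$&$0$&$1$&$(2,\,1)$\\
ordered&Lemma~\ref{lem:paths}&$0.418$&$0$&$1$&$(1.791,\,1.27)$\\
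singletons&Lemma~\ref{lem:joins}&$1/4$&$3/4$&$9/8$&$(15/8,\,5/4)$\\
singletons&Lemma~\ref{lem:joins}&$0$&$0$&$1$&$(2,\,1)$\\
singletons, $Q=\emptyset$&empty&$1/2$&$1/2$&$0$&$(7/4,\,3/2)$\\
\bottomrule
\end{tabular}
\end{center}
Every row has $w+\eta\le1$. The hypothesis of Lemma~\ref{lem:paths} holds in the first three rows, since $1.1165+1.767/e<1.767$, $1+2/e<2$, and $1+1.582/e<1.582$.

We check (i). For the multi-path problem, let $C$ consist of the edges $s_it_i$ with $s_i\ne t_i$. In rows four and five, let $C$ be a shortest perfect matching on $Q$. In these cases $\ell(C)\le\ell(B)$ and $\gamma=1+w/2$. For the ordered problem, $\odd(F^*)=\emptyset$, so we take $C=\emptyset$. In the last row, both $B$ and $C$ are empty.

We check (ii). In the ordered problem, $F^*$ connects all terminals. In the two rows with $w=0$, both sides of the inequality vanish. In the remaining rows it reads $0.3728\le0.3903$, $7/16\le15/32$, and $3/4\le3/4$. Lemma~\ref{lem:total} now gives the last column.
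\end{proof}

Theorem~\ref{thm:phi}(a) is proved in Appendix~\ref{app:general}.

\section{Conclusion}

The prize-collecting multi-path and ordered problems can be approximated within a factor below $2$ for any number of terminals. So can PC-$\Phi$-TSP when the interface imposes only parities. It remains open whether the ratio of PCTSP can be matched in any of these cases, and whether the ratio $3$ for arbitrary interfaces can be substantially improved.

\begin{thebibliography}{99}
\bibitem{Alimi} M.~Alimi. Prize-collecting TSP below $3/2$. arXiv:2612.37730, 2026.
\bibitem{AMR} M.~Alimi, T.~M\"omke, and M.~Ruderer. Approximating prize-collecting variants of TSP. In \emph{MFCS}, 2025.
\bibitem{AR} M.~Alimi and M.~Ruderer. Improved approximation algorithms for Multi-Path TSP and Ordered TSP. arXiv:2611.29809, 2026.
\bibitem{ABHK} A.~Archer, M.~Bateni, M.~Hajiaghayi, and H.~Karloff. Improved approximation algorithms for prize-collecting Steiner tree and TSP. \emph{SIAM J. Comput.}, 40(2), 2011.
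\bibitem{AMN} S.~Armbruster, M.~Mnich, and M.~N\"agele. A $(3/2+1/e)$-approximation algorithm for ordered TSP. In \emph{APPROX}, 2024.
\bibitem{BJFJ} J.~Bang-Jensen, A.~Frank, and B.~Jackson. Preserving and increasing local edge-connectivity in mixed graphs. \emph{SIAM J. Discrete Math.}, 8(2), 1995.
\bibitem{BKN} J.~Blauth, N.~Klein, and M.~N\"agele. A better-than-1.6-approximation for prize-collecting TSP. arXiv:2308.06254.
\bibitem{BFMS} M.~B\"ohm, Z.~Friggstad, T.~M\"omke, and J.~Spoerhase. Approximating traveling salesman problems using a bridge lemma. In \emph{SODA}, 2025.
\bibitem{CFG} J.~Cheriyan, Z.~Friggstad, and Z.~Gao. Approximating minimum-cost connected $T$-joins. \emph{Algorithmica}, 72(1), 2015.
\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24(2), 1995.
\bibitem{Li} H.~Li. Reducing prize-collecting stroll and related routing problems to prize-collecting TSP. arXiv:2606.18157, 2026.
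\bibitem{PS} I.~Post and C.~Swamy. Linear programming-based approximation algorithms for multi-vehicle minimum latency problems. In \emph{SODA}, 2015.
\bibitem{TVZ} V.~Traub, J.~Vygen, and R.~Zenklusen. Reducing path TSP to TSP. \emph{SIAM J. Comput.}, 51(3), 2022.
\bibitem{ZLX} J.~Zhao, Y.~Liu, and M.~Xiao. A $(1+1/\sqrt2)$-approximation for the multiple-depot traveling salesman problem. arXiv:2609.19537, 2026.
\end{thebibliography}

\appendix
\section{Extension to arbitrary interfaces}\label{app:general}

We prove Theorem~\ref{thm:phi}(a) by the method of Goemans and Williamson~\cite{GW}, started from a shortest $Q$-join. The case of connected $T$-joins is due to Cheriyan, Friggstad, and Gao~\cite{CFG}. We assume $I\ne\emptyset$, since otherwise only the empty solution is feasible.

\subsection{The algorithm}

Let $J_0$ be a shortest $Q$-join in which every component with an edge meets $Q$. Call a vertex set \emph{closed} if it splits no set of $\cP$. Run a growth whose initial components are those of $(V,J_0)$. A component $X$ is active, with rate $1$, if it is not closed, or if $X\cap I=\emptyset$ and $\sum_{S\subseteq X}\lambda_S<\pi(X)/4$. All other components are inactive and have rate $0$. Two components are united when an edge between them has load equal to its length and at least one of them is active.

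When no component is active, discard the components that avoid $I$, together with their edges. Then examine the remaining merger edges in reverse order. Suppose that $e$ united an inactive component $X$ with an active one, and that $e$ is now the only remaining merger edge leaving $X$.
\begin{itemize}
\item If $X\cap I=\emptyset$, delete $e$, and discard $X$ with its edges.
\item If $X\cap I\neq\emptyset$, delete $e$ provided that its other end stays connected to a terminal by $J_0$ and the other remaining edges.
\end{itemize}
Keep all other edges. Let $F$ be the set of surviving merger edges and $W$ the set of surviving vertices. Return $J_0\uplus F\uplus F$.

When $e$ is examined, $X$ is closed and is still connected by earlier edges. So every connected component on the surviving vertices remains closed and keeps a terminal. The output is therefore feasible. A set that is discarded later contains only earlier edges, so an edge that is examined and kept belongs to $F$.

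\subsection{The analysis}

Fix a time $t$, and consider the forest formed by $F$ on the components at time $t$ that meet $W$. We claim that each of its trees has at most one inactive leaf.

Let $X$ be an inactive leaf, and let $e$ be the merger edge that united $X$ with another component, necessarily an active one. Among the merger edges leaving $X$, the edge $e$ is examined last. Its deletion would leave no edge at $X$, so $e$ was kept and is the unique edge of $F$ leaving $X$. In particular, it was the only remaining edge leaving $X$ when it was examined. Since it was kept, $X$ meets $I$, and no terminal was reachable from the other end of $e$ without using $e$. At that moment all the surviving components of time $t$ in the same tree were still internally connected. So none of them other than $X$ meets $I$. As every inactive leaf meets $I$, the claim follows.

Consequently, the degrees of the active components that meet $W$ sum to at most twice their number. Integrating over $t$ gives $\ell(F)\le2\sum_{S\cap W\ne\emptyset}\lambda_S$. The set $V\setminus W$ is a disjoint union of sets that avoid $I$ and exhausted their budgets, so $\pi(V\setminus W)=4\sum_{S\subseteq V\setminus W}\lambda_S$. The output therefore costs at most $\ell(J_0)+4\sum_S\lambda_S$.

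Every component $S$ of the growth is a union of components of $(V,J_0)$. So $|S\cap Q|$ is even, and hence $d_{F^*}(S)$ is even. If $\lambda_S>0$, then $S$ is not closed or avoids $I$. Thus $d_{F^*}(S)\ge2$ unless $S\subseteq V\setminus V^*$. The sets inside $V\setminus V^*$ have total weight at most $\Pi/4$, and the others have total weight at most $L/2$. Hence $4\sum_S\lambda_S\le2L+\Pi$. Finally, $F^*$ is a $Q$-join, so $\ell(J_0)\le L$, and the output costs at most $3L+\Pi$. \qed

\end{document}
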